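\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\size}{\mathrm{D}}
\newcommand{\dgh}{d_\mathrm{GH}}
\newcommand{\intf}{d_\mathrm{I}^\mathrm{F}}
\newcommand{\intp}{d_\mathrm{I}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\iden}{\mathrm{id}}

\begin{document}

\title{Cores of Filtered Simplicial Complexes via Multivalued Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of M\'emoli and Okutan that every finite filtered simplicial complex has a unique \emph{core}. It rests on one identity: the vertex quasi-distance from $v$ to $w$ is the degree of the multivalued map $\iden\cup\{(v,w)\}$. We obtain the core as a smallest deformation retract and compare it directly with any other candidate. The Gromov-Hausdorff distance and the triangle inequality for the interleaving type distance play no role in the argument.

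In the same language, their stability theorem and their bound on the cost of removing a vertex take a few lines each.
\end{abstract}

\section{Introduction}

In topological data analysis a data set is commonly replaced by a \emph{filtered simplicial complex}, that is, an increasing family $X^*=(X^t)_{t\in\R}$ of simplicial complexes. This family is then summarized by its persistent homology $\PH_k(X^*)$ \cite{c09}. Since the complexes tend to be large, one wants to know what it costs to discard a vertex, and what remains when no further vertex can be discarded for free.

M\'emoli and Okutan \cite{mo18} answer both questions in terms of an interleaving type distance $\intf$ which controls persistent homology. Discarding a vertex $v$ costs at most its \emph{codensity} $\delta_X(v)$. What remains is the \emph{core}, which determines the complex up to $\intf$-distance zero.

For a single simplicial complex, uniqueness of cores is due to Matou\v{s}ek \cite{m08} and to Barmak and Minian \cite[Theorem 2.11]{bm12}, who follow Stong's treatment of finite spaces \cite{s66}. See \cite[Theorem 5.15]{m14} for sets with a relation. One cannot simply apply these results at each scale, because the cores of nested complexes need not be nested \cite[Section 1]{m25}.

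\smallskip
\noindent
\textbf{Contributions and structure of the paper.} Our main goal is a simpler proof of the classification via cores, Theorem \ref{cls} below. We also prove the other two principal results of \cite{mo18}. As there, vertex sets are finite, filtrations are constructible, simplices may be born at $\pm\infty$, and homology has coefficients in a field. The only result we quote is that contiguous simplicial maps agree on homology, and it is needed only for the first inequality of Theorem \ref{stb}.

Four quantities are estimated separately in \cite{mo18}: the degree of a map, the codegree of two maps, the distortion of a correspondence, and the vertex quasi-distance. We treat them all as degrees of multivalued maps, so that the estimates turn into inclusions of sets. Section \ref{distance} sets this up and proves the following.

\begin{theorem}[Stability, {\cite[Theorem 1.1]{mo18}}]\label{stb}
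Any two filtered simplicial complexes $X^*,Y^*$ satisfy, in every dimension $k\geq 0$,
\[\intp\big(\PH_k(X^*),\PH_k(Y^*)\big)\leq\intf(X^*,Y^*)\leq 2\,\dgh(X^*,Y^*).\]
\end{theorem}

Multivalued maps of filtered complexes, and the way we use them for Theorem \ref{stb}, come from Chazal, de Silva and Oudot \cite[Section 3 and Proposition 4.2]{cdo14}. Our observation, made in Section \ref{simplification}, is that they also describe the vertex quasi-distance:
\[\delta_X(v,w)=\deg\big(\iden_X\cup\{(v,w)\}\big).\]
This identity replaces the two separate computations behind \cite[Proposition 1.2 and Lemma 4.1]{mo18}. It is a quantitative form of a fact familiar from graph folding \cite{bw00}: dominated vertices correspond to ways of changing the identity map at one vertex. The next bound can be read off from it.

\begin{proposition}[Removal of a vertex, {\cite[Proposition 1.2]{mo18}}]\label{removal}
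If $X^*$ has at least two vertices, then each vertex $v$ satisfies $\intf\big(X^*,(X-\{v\})^*\big)\leq\delta_X(v)$.
\end{proposition}

Section \ref{classification} treats cores. A complex is \emph{simple} when all its vertices have positive codensity.

\begin{theorem}[Classification via cores, {\cite[Theorem 1.3]{mo18}}]\label{cls}
Every filtered simplicial complex $X^*$ has a simple full subcomplex $C^*$ with $\intf(X^*,C^*)=0$. Every simple filtered simplicial complex $Y^*$ with $\intf(X^*,Y^*)=0$ is isomorphic to $C^*$.
\end{theorem}

The proof in \cite{mo18}, which is the only earlier one we know, iterates the removal bound and uses the triangle inequality for $\intf$. It then gets uniqueness from a local equality between $\intf$ and $2\dgh$, whose proof calls on Theorem \ref{stb}. We need neither the triangle inequality, nor the local equality, nor stability. We take a smallest deformation retract, as one takes a smallest retract for graph cores \cite{hn92}, and compare $Y^*$ with it directly. The closing step, that maps which are inverse up to deformation must be truly inverse, is not new: it is Stong's, and is also used in \cite{bm12,m14,mo18}. The simplification lies in how little is needed to reach that step.

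We recover the minimality of the core and the local equality afterwards. Section \ref{example} shows that the hypothesis of the latter is sharp.

\section{Multivalued maps and distances between filtered simplicial complexes}\label{distance}

We write $V_X$ for the finite non-empty vertex set of $X^*$. The letters $\alpha,\beta$ denote non-empty sets, and $r,\epsilon$ denote finite non-negative numbers. The minimum or infimum of the empty set is $\infty$.

The \emph{size function} $\size_X(\alpha):=\inf\{t:\alpha\in X^t\}\in[-\infty,\infty]$ is monotone in $\alpha\subseteq V_X$. Constructibility means that $\alpha\in X^t$ exactly when $\size_X(\alpha)\leq t$. A \emph{full subcomplex} is obtained by restricting $\size_X$ to a non-empty set of vertices, and $(X-\{v\})^*$ is the one on $V_X\setminus\{v\}$. An \emph{isomorphism} is a bijection of vertex sets which preserves sizes.

\subsection{The degree of a multivalued map}

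\begin{definition}[Degree]
A \emph{multivalued map} from $X^*$ to $Y^*$ is a relation $F\subseteq V_X\times V_Y$ which projects onto $V_X$. Its \emph{degree} $\deg(F)$ is the least $r$ such that
\[\size_Y(F(\alpha))\leq\size_X(\alpha)+r\quad\text{for all }\alpha\subseteq V_X,\]
where $F(\alpha)$ is the set of vertices related to some element of $\alpha$. A \emph{morphism} $X^*\to Y^*$ is any function $V_X\to V_Y$, and we identify it with its graph.
\end{definition}

We write composition of relations by juxtaposition. Since sizes are monotone and $(GF)(\alpha)=G(F(\alpha))$, we have
\begin{equation}\label{rules}
F\subseteq F'\ \Longrightarrow\ \deg(F)\leq\deg(F'),\qquad\quad \deg(GF)\leq\deg(G)+\deg(F).
\end{equation}
If $\iota$ is the inclusion of a full subcomplex, then $\deg(\iota)=0$ and $\deg(\iota F)=\deg(F)$.

\subsection{The interleaving type distance $\intf$}

For morphisms $f,g:X^*\to Y^*$, write $f\sim_r g$ if there is a chain of morphisms $f=f_0,\dots,f_n=g$, $n\geq1$, with $\deg(f_{i-1}\cup f_i)\leq r$ for all $i$. In the notation of \cite{mo18}, $\deg(f\cup g)$ is $\mathrm{codeg}(f,g)$, and $f\sim_r g$ says that $\mathrm{codeg}^\infty(f,g)\leq r$.

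The relation $\sim_r$ is symmetric and transitive, and $f\sim_r g$ forces $\deg(f)\leq r$. For morphisms $a,b$ we have $af_{i-1}b\cup af_ib=a(f_{i-1}\cup f_i)b$, so \eqref{rules} gives
\begin{equation}\label{compose}
f\sim_0 g\ \text{ and }\ \deg(a)=\deg(b)=0\quad\Longrightarrow\quad afb\sim_0 agb.
\end{equation}

\begin{definition}[Interleavings, \cite{mo18}]
Morphisms $f:X^*\to Y^*$ and $g:Y^*\to X^*$ of degree at most $\epsilon$ form an \emph{$\epsilon$-interleaving} if $gf\sim_{2\epsilon}\iden_X$ and $fg\sim_{2\epsilon}\iden_Y$. The infimum of the $\epsilon$ for which such a pair exists is $\intf(X^*,Y^*)$.
\end{definition}

These conditions only compare $\epsilon$ and $2\epsilon$ with finitely many degrees, by non-strict inequalities. Hence the infimum is attained when it is finite. In particular, $\intf(X^*,Y^*)=0$ if and only if a $0$-interleaving exists.

\subsection{Stability}

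This subsection is not used for Theorem \ref{cls}. We first recall the other two distances.

A \emph{tripod} \cite{m17} is a finite set $Z$ with surjections $p:Z\to V_X$ and $q:Z\to V_Y$. Put $\dis(Z):=\max_{\beta\subseteq Z}|\size_X(p(\beta))-\size_Y(q(\beta))|$, where equal infinite values have difference $0$. Then $2\,\dgh(X^*,Y^*)$ is the infimum of $\dis(Z)$ over all tripods.

The module $\PH_k(X^*)$ consists of the spaces $\mathrm{H}_k(X^t)$ and the structure maps induced by inclusion. An $\epsilon$-interleaving of $\PH_k(X^*)$ and $\PH_k(Y^*)$ is given by linear maps $\mathrm{H}_k(X^t)\to\mathrm{H}_k(Y^{t+\epsilon})$ and $\mathrm{H}_k(Y^t)\to\mathrm{H}_k(X^{t+\epsilon})$, $t\in\R$, which commute with the structure maps and whose composites in both orders are structure maps. The infimum of such $\epsilon$ is $\intp$.

\begin{proof}[Proof of Theorem \ref{stb}]
An $\epsilon$-interleaving $(f,g)$ gives simplicial maps $X^t\to Y^{t+\epsilon}$ and $Y^t\to X^{t+\epsilon}$ which commute with inclusions. Consecutive terms of a chain for $gf\sim_{2\epsilon}\iden_X$ are contiguous simplicial maps $X^t\to X^{t+2\epsilon}$, meaning that the union of the two images of any simplex is a simplex. Contiguous maps induce the same map on homology \cite[Theorems 12.4 and 12.5]{m84}. So $gf$ induces the structure map, and likewise $fg$. This proves the first inequality.

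Now take a tripod with $\epsilon=\dis(Z)<\infty$, and consider the multivalued maps $F=qp^{-1}$ and $G=pq^{-1}$. The choice $\beta=p^{-1}(\alpha)$ shows that $\deg(F)\leq\epsilon$, and symmetrically $\deg(G)\leq\epsilon$. Pick morphisms $f\subseteq F$ and $g\subseteq G$. As $G$ is the transpose of $F$,
\[gf\cup\iden_X\subseteq GF\qquad\text{and}\qquad fg\cup\iden_Y\subseteq FG.\]
By \eqref{rules}, $(f,g)$ is an $\epsilon$-interleaving. This proves the second inequality.
\end{proof}

\section{The vertex quasi-distance as a degree}\label{simplification}

\begin{definition}[Vertex quasi-distance and codensity, \cite{mo18}]
For $v,w\in V_X$, let $\delta_X(v,w)$ be the least $r$ such that
\begin{equation}\label{delta}
\size_X(\alpha\cup\{w\})\leq\size_X(\alpha\cup\{v\})+r\quad\text{for all }\alpha\subseteq V_X.
\end{equation}
Put $\delta_X(v):=\min_{w\neq v}\delta_X(v,w)$ and $\delta(X^*):=\min_v\delta_X(v)$. Thus $X^*$ is simple when $\delta(X^*)>0$.
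\end{definition}

For $v\neq w$, the \emph{fold} of $v$ onto $w$ is the morphism $\pi:X^*\to(X-\{v\})^*$ which sends $v$ to $w$ and fixes the other vertices. If $j$ is the inclusion of $(X-\{v\})^*$, then $\pi j=\iden$.

\begin{lemma}[Adding one pair to the identity]\label{key}
We have $\delta_X(v,w)=\deg\big(\iden_X\cup\{(v,w)\}\big)$. Consequently:
\begin{enumerate}
\item[(a)] If $v\neq w$ and $\delta_X(v,w)\leq r$, then the fold of $v$ onto $w$ satisfies $j\pi\sim_r\iden_X$.
\item[(b)] If $r<\delta(X^*)$ and $h\sim_r\iden_X$, then $h=\iden_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multivalued map $J=\iden_X\cup\{(v,w)\}$ adds $w$ to the sets containing $v$ and fixes all other sets. So $\deg(J)\leq r$ says that $\size_X(\alpha\cup\{v,w\})\leq\size_X(\alpha\cup\{v\})+r$ for all $\alpha$. This implies \eqref{delta} by monotonicity, and it follows from \eqref{delta} applied to $\alpha\cup\{v\}$.

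Part (a) holds because $j\pi\cup\iden_X=J$. For (b), if a morphism $u$ sends some $v$ to $w\neq v$, then $u\cup\iden_X\supseteq J$ has degree greater than $r$. So a chain for $\sim_r$ which starts at $\iden_X$ never leaves it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{removal}]
We may assume that $r=\delta_X(v)$ is finite. Fold $v$ onto a vertex $w\neq v$ with $\delta_X(v,w)=r$. Then $\pi j=\iden$ and $j\pi\sim_r\iden_X$, whence $\deg(\pi)=\deg(j\pi)\leq r$. So $(\pi,j)$ is an $r$-interleaving.
\end{proof}

\section{Classification via smallest deformation retracts}\label{classification}

We now prove Theorem \ref{cls}, using \eqref{rules}, \eqref{compose} and Lemma \ref{key}.

\begin{definition}[Deformation retract]
A full subcomplex $C^*$ of $X^*$, with inclusion $\iota$, is a \emph{deformation retract} if some morphism $\rho:X^*\to C^*$ satisfies $\rho\iota=\iden_C$ and $\iota\rho\sim_0\iden_X$.
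\end{definition}

In this case $\deg(\rho)=\deg(\iota\rho)=0$, so $(\rho,\iota)$ is a $0$-interleaving and $\intf(X^*,C^*)=0$.

\begin{proof}[Proof of Theorem \ref{cls}]
Since $X^*$ is a deformation retract of itself, we can choose a deformation retract $C^*$ with the fewest vertices. Let $\rho,\iota$ be as above.

\smallskip
\noindent\textbf{Existence:} Suppose that $\delta_C(v,w)=0$ for some $v\neq w$. Let $\pi$ be the corresponding fold of $C^*$, and $j$ the inclusion of $(C-\{v\})^*$ in $C^*$. By Lemma \ref{key}(a) and \eqref{compose},
\[(\pi\rho)(\iota j)=\iden\qquad\text{and}\qquad(\iota j)(\pi\rho)\sim_0\iota\rho\sim_0\iden_X.\]
Then $(C-\{v\})^*$ is a smaller deformation retract, which is impossible. So $C^*$ is simple.

\smallskip
\noindent\textbf{Uniqueness:} Let $Y^*$ be simple and let $f:X^*\to Y^*$, $g:Y^*\to X^*$ be a $0$-interleaving. The morphisms $\varphi=f\iota$ and $\psi=\rho g$ have degree $0$, and by \eqref{compose},
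\[\psi\varphi=\rho(gf)\iota\sim_0\rho\iota=\iden_C,\qquad\quad \varphi\psi=f(\iota\rho)g\sim_0 fg\sim_0\iden_Y.\]
By Lemma \ref{key}(b), $\psi\varphi=\iden_C$ and $\varphi\psi=\iden_Y$. Finally, $\varphi$ preserves sizes, because $\size_C(\alpha)=\size_C(\psi\varphi(\alpha))\leq\size_Y(\varphi(\alpha))\leq\size_C(\alpha)$.
\end{proof}

The complex $C^*$ is the \emph{core} of $X^*$. The statements which accompany Theorem \ref{cls} in \cite{mo18} follow in the same way.

\begin{corollary}[Minimality and completeness, cf.\ {\cite[Corollary 4.4]{mo18}}]
If $\intf(X^*,Y^*)=0$, then the core of $X^*$ is isomorphic to a full subcomplex of $Y^*$. Moreover, $\intf(X^*,Y^*)=0$ exactly when the two cores are isomorphic.
\end{corollary}

\begin{proof}
The proof above that $\varphi$ is injective and preserves sizes did not use the simplicity of $Y^*$. This gives the first claim.

Let $\rho',\iota'$ be the retraction and inclusion for the core of $Y^*$. If $(f,g)$ is a $0$-interleaving, then $(\rho g\iota')(\rho' f\iota)\sim_0\rho gf\iota\sim_0\iden$, and symmetrically in the other order. By Lemma \ref{key}(b), the degree $0$ morphisms $\rho'f\iota$ and $\rho g\iota'$ are inverse to each other, hence isomorphisms. Conversely, if $\theta$ is an isomorphism of the cores, then $\iota'\theta\rho$ and $\iota\theta^{-1}\rho'$ have degree $0$ and composites $\iota\rho$ and $\iota'\rho'$. So they form a $0$-interleaving.
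\end{proof}

\begin{proposition}[Local equality, {\cite[Proposition 4.2]{mo18}}]\label{local}
If $2\,\intf(X^*,Y^*)<\min(\delta(X^*),\delta(Y^*))$, then some bijection $f:V_X\to V_Y$ satisfies
\[\intf(X^*,Y^*)=2\,\dgh(X^*,Y^*)=\max\big(\deg(f),\deg(f^{-1})\big).\]
\end{proposition}

\begin{proof}
Take an $\epsilon$-interleaving $(f,g)$ with $\epsilon=\intf(X^*,Y^*)$. By Lemma \ref{key}(b), $g=f^{-1}$. The tripod $(V_X,\iden_X,f)$ then has distortion $\max(\deg(f),\deg(g))$. With Theorem \ref{stb} we get $\epsilon\leq2\,\dgh(X^*,Y^*)\leq\max(\deg(f),\deg(g))\leq\epsilon$.
\end{proof}

\section{An example where $\intf<2\dgh$ for simple complexes}\label{example}

The strict inequality in Proposition \ref{local} cannot be relaxed, as a pair of complexes from \cite[Section 4]{m17} shows. Let $X^*$ have one vertex, of size $0$. Let $Y^*$ have two vertices of size $0$, joined by an edge of size $1$. Then $\delta(X^*)=\infty$ and $\delta(Y^*)=1$.

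All morphisms $f:X^*\to Y^*$ and $g:Y^*\to X^*$ have degree $0$. They satisfy $gf=\iden_X$, $fg\neq\iden_Y$ and $\deg(fg\cup\iden_Y)=1$. By Lemma \ref{key}(b) it follows that $\intf(X^*,Y^*)=1/2$, so that $2\,\intf(X^*,Y^*)=\min(\delta(X^*),\delta(Y^*))$. However, every tripod has distortion $1$, so $2\,\dgh(X^*,Y^*)=1$.

\end{document}
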